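# Counterexamples to the Iwase–Sakai conjecture on monoidal topological complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $m\ge 3$ we construct a finite 2-connected simplicial complex with topological complexity $m$ and monoidal topological complexity $m+1$. This disproves the Iwase–Sakai conjecture. It also disproves the Doeraene–El Haouari conjecture, which we show fails even for rational spaces.

## 1. Introduction

All invariants are normalized to vanish on a point. The *topological complexity* $\mathrm{TC}(X)$ is the least $m$ such that $X\times X$ has an open cover $U_0,\dots,U_m$ with a section of the path fibration $X^I\to X\times X$ over each $U_i$ [Fa]. The *monoidal topological complexity* $\mathrm{TC}^M(X)$ requires in addition that each $U_i$ contain the diagonal $\Delta$ and that each section send $(x,x)$ to the constant path [IS1]. In motion planning terms, a robot already at its target must not move.

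**Conjecture (Iwase–Sakai [IS1, IS2]).** $\mathrm{TC}^M(X)=\mathrm{TC}(X)$ for every locally finite simplicial complex $X$.

### Previous results

For a finite simplicial complex one has [IS2, Dr1]
$$\mathrm{TC}(X)\le \mathrm{TC}^M(X)\le \mathrm{TC}(X)+1,\qquad \operatorname{cat}(X\times X/\Delta)\le \mathrm{TC}^M(X).\tag{1}$$

- Dranishnikov [Dr1] proved the conjecture for connected Lie groups, and for $(q-1)$-connected complexes with $\dim X\le q(\mathrm{TC}(X)+1)-2$.
- Carrasquel-Vera, García-Calcines and Vandembroucq [CGV] proved it for H-spaces and for rationalizations of simply connected formal spaces. They also proved its suspended and weak versions.
- Arora and Daundkar [AD] replaced dimension by homotopy dimension in Dranishnikov's theorem and proposed a parametrized conjecture. Their paper of August 2026 still treats the original conjecture as open.

Doeraene and El Haouari [DE2] conjectured more generally that sectional category equals relative category, $\operatorname{secat}(f)=\operatorname{relcat}(f)$, whenever $f$ has a homotopy retraction. For the diagonal of a CW complex these two numbers are $\mathrm{TC}$ and $\mathrm{TC}^M$ [CGV]. The rational case is studied in [CGV, Ca1].

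The equality $\mathrm{TC}(X)=\operatorname{cat}(X\times X/\Delta)$ holds for many spaces [GV, GGV]. It fails for non-orientable surfaces, where the category is the smaller number [Dr2].

### New results

**Theorem A.** *For every $m\ge3$ there is a finite 2-connected simplicial complex $X$ with*
$$\mathrm{TC}(X)=m,\qquad \mathrm{TC}^M(X)=\operatorname{cat}(X\times X/\Delta)=m+1 .$$

Thus the Iwase–Sakai conjecture, its parametrized version, and the Doeraene–El Haouari conjecture are all false. Moreover, $\operatorname{cat}(X\times X/\Delta)$ is not a lower bound for $\mathrm{TC}(X)$.

**Theorem B.** *There is a map $f:S^5\to \mathbb{CP}^2\vee(S^5\times S^3)$ with a homotopy retraction such that $\operatorname{secat}(f)=2$ and $\operatorname{relcat}(f)=3$. The same holds for its rationalization.*

We do not settle the Iwase–Sakai equality for closed manifolds, for rational spaces, or when $\mathrm{TC}=2$.

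### The idea

Parent [Pa] recently separated homotopical nil-length from its rigid counterpart, homology nilpotency, by a *unique-primitive* argument. A word of length four is a boundary, its primitive is forced, and a multiple of that primitive is an essential class. We transfer this mechanism to $\mathrm{TC}$ and its rigid counterpart $\mathrm{TC}^M$. The following description, for $m=3$, is only a guide and is not used in the proofs.

Take a cochain algebra with odd cocycles $u_1,u_2,u_3,g$ such that $u_1u_2u_3=dv$, $u_ig=u_iv=0$, and $b=vg$ is essential. Put $\tilde x=x\otimes1-1\otimes x$. The word $\tilde u_1\tilde u_2\tilde u_3\tilde g$ has the primitive $-(v\otimes g+g\otimes v)$. This primitive is annihilated by $\tilde u_1$, whereas any nonzero correction by multiples of $b\otimes 1$ and $1\otimes b$ has an essential product with $\tilde u_1$. So the primitive is forced. It restricts to $-2b\neq0$ on the diagonal, which obstructs a monoidal motion planner.

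The class $b$ corresponds to a cell attached as in the example of Lemaire and Sigrist [LS]. Its products with cells of dimension at least 6 can also obstruct ordinary motion planners. We remove these obstructions by composing the attaching map with a map that survives three suspensions but not six. The use of maps that die under suspension goes back to Iwase's counterexamples to Ganea's conjecture [Iw].

## 2. The spaces

Spaces and maps are based, attaching maps are cellular, and cones and suspensions are reduced.

**Lemma 1.** *For every $n\ge 9$ there are a finite connected complex $W_0$ and a map $\gamma_0:W_0\to S^{n-6}$ such that $\gamma=\Sigma^6\gamma_0:W=\Sigma^6W_0\to S^n$ satisfies*
$$\Sigma^6\gamma\simeq *,\qquad 2\,\Sigma^3\gamma\ne0\ \text{ in }[\Sigma^3W,S^{n+3}].$$

*Proof.* Choose $k\ge1$ with $2k\in\{n-7,n-8\}$. Choose an odd prime $p$ not dividing $\binom{k(p-1)}6$. Any $p>k+5$ works, since this coefficient is then congruent to $\binom{k+5}{6}$. For odd $L$ put $M_L=\Omega^LS^{2k+L}$, and let $M_\infty$ be the colimit.

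The double suspension $S^{2r-1}\to\Omega^2S^{2r+1}$ is $p$-locally $(2rp-3)$-connected [Se]. Hence $M_L\to M_{L+2}$ is $p$-locally $\bigl(2kp+(L+1)(p-1)-2\bigr)$-connected. The cohomology of $M_1$ is a divided power algebra on a class of degree $2k$. So for every $L$, including $L=\infty$, the group $H^{2kp}(M_L;\mathbb Z_{(p)})$ is free on one generator $y_L$. It satisfies $x^p=p!\,y_L$, where $x$ is the bottom class, and its reduction spans $H^{2kp}(M_L;\mathbb F_p)$.

By Snaith's splitting [Sn], $M_L$ has as a stable wedge summand the Thom space of $2k$ copies of the permutation bundle over the space of unordered configurations of $p$ points in $\mathbb R^L$. Modulo $p$, its Thom class $U$ must be a unit multiple of $y_L$.

For $L=11$, the configuration space deformation retracts onto the configurations with barycentre $0$. These form a manifold of dimension $11(p-1)$. The Steenrod power $P^6$ has degree $12(p-1)$, so $P^6y_{11}=0$.

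For $L=\infty$, pull the bundle back to $B(\mathbb Z/p)$, where it is $k$ copies of the complex regular representation. The total Steenrod power of $U$ is then $U(1+t^{p-1})^{k(p-1)}$, with $t$ a generator of $H^2$. By the choice of $p$, we get $P^6y_\infty\ne0$.

Take a CW model of $M_{13}$ of finite type with $2k$-skeleton $S^{2k}$. Let $M$ be its skeleton of dimension $2kp+12(p-1)$, and put $y=y_{13}|_M$. The connectivity estimate for $L\ge13$ gives $P^6y\ne0$.

Let $\beta:M/S^{2k}\to S^{2k+1}$ be the connecting map of the cofibre sequence; its cofibre is $\Sigma M$. Put $\gamma=\Sigma^{n-2k-1}\beta$, where the exponent is 6 or 7. The adjoint of $M\subset M_{13}$ is a left homotopy inverse of $S^{2k+13}\to\Sigma^{13}M$. Hence $\Sigma^{12}\beta\simeq*$, and so $\Sigma^6\gamma\simeq *$.

Suppose $2\Sigma^3\gamma=0$. Then $2\Sigma^{10}\beta=0$. Since $\Sigma^{10}\beta$ is a suspension, the degree 2 map of $S^{2k+11}$ extends over $\Sigma^{11}M$. The adjoint $\psi:M\to M_{11}$ of this extension has $\psi^*x=\pm2x$, and therefore $\psi^*y_{11}=\pm2^py$. This contradicts $P^6y_{11}=0$ and $P^6y\neq0$. ∎

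Fix $m\ge3$. Give $K=(S^3)^m$ the product cell structure. Let $T$ be its $(3m-3)$-skeleton, the fat wedge, and let $A$ be its $(3m-6)$-skeleton. Let $u:S^3\to A$ be the inclusion of the first factor, and let $\chi_0\in\pi_{3m}(K,T)$ be the class of the top cell. Using the relative Whitehead product, put
$$\chi=\chi_0\quad(m\text{ odd}),\qquad \chi=[\chi_0,u]\quad(m\text{ even}).$$
Represent this class by $\chi:(D^{a+1},S^a)\to(K,T)$, where $a=3m-1$ or $3m+1$ respectively. Let $w=\chi|_{S^a}$.

Put $X_0=T\vee S^7$, $V=S^a\vee S^7$ and $n=a+6$. Let $\omega:S^n\to V$ be the Whitehead product attaching the top cell of $S^a\times S^7$. Put $\alpha=(w\vee1)\omega:S^n\to X_0$. With $\gamma$ from Lemma 1, define
$$C=S^n\cup_\gamma \operatorname{cone}(W),\qquad X=X_0\cup_{\alpha\gamma}\operatorname{cone}(W)=X_0\cup_\alpha C .$$
Then $X$ is a finite 2-connected CW complex. The inclusion $i:S^n\to C$ is a sixfold suspension, and $\Sigma^6i$ has a retraction.

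For $m=3$ one may take $k=p=3$ in Lemma 1, and then $\dim X=50$.

## 3. The upper bound $\mathrm{TC}(X)\le m$

### 3.1 Graded sections

For a connected complex $Y$, let $E_j(Y)\to Y\times Y$ be the fibrewise join of $j+1$ copies of the path fibration. Its fibre is the join $F_j(Y)=(\Omega Y)^{*(j+1)}$. It is natural in $Y$, and $E_j(Y)\subset E_{j+1}(Y)$. By Schwarz's theorem [Sc], $\mathrm{TC}(Y)\le j$ if and only if $E_j(Y)$ has a section.

Given a map $Z\to Y\times Y$, a *$j$-section over $Z$* is a lift to $E_j(Y)$. Homotopies of sections are through lifts. A homotopy of a section over a subcomplex extends to a homotopy of the whole section; we use this freely.

A *filtration of length $r$* is a sequence of complexes $*=Z_0\subset\dots\subset Z_r=Z$ in which $Z_j$ is obtained from $Z_{j-1}$ by attaching contractible finite complexes $D$ along subcomplexes $\partial D$. We call the $D$ the *pieces*. Products carry product filtrations, and lengths add. A section over $Z$ is *graded* if it is the constant path over $*$ and a $j$-section over $Z_j$ for every $j$.

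We filter $T$ and $A$ by their $3j$-skeleta. Spheres and the suspension $C$ have filtrations of length 1. Thus $X_0$ has length $m-1$ and $A$ has length $m-2$.

**Lemma 2.** *Let $Z$ have a filtration of length $r$, and let $Z'$ be a subcomplex that is a union of $*$ and some pieces.*

*(a) Every graded section over $Z'$ extends to a graded section over $Z$.*

*(b) Two graded sections over $Z$ that agree on $Z'$ are homotopic rel $Z'$ as $(r+1)$-sections.*

*Proof.* Over a contractible $D$ the path fibration is fibre homotopy trivial, and this trivializes all the $E_j$ compatibly. The inclusion $F_j\to F_{j+1}$ is nullhomotopic. So a $j$-section over a subcomplex of $D$ extends to a $(j+1)$-section over $D$. Apply this inductively to $(D,\partial D)$ for (a), and to $(D\times I,\ \partial D\times I\cup D\times\partial I)$ for (b). ∎

From now on, sections of the join are $m$-sections. We use the same letter for a section and its pullbacks along the maps $S^n\to C\to X$.

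**Lemma 3.** *There is a section $s$ of $E_m(X)$ over $(X_0\times X_0)\cup(X\times A)\cup(A\times X)$ such that:*

*(i) $s$ is graded over $X_0\vee X_0$;*

*(ii) over $C\times A$ it is homotopic rel $*\times A$ to a graded section, and over $A\times C$ it is homotopic rel $A\times *$ to a graded section.*

*Proof.* The inclusion $T\to K$ is $(3m-1)$-connected, and $\Omega T$ and $\Omega K$ are simply connected. Since $F_m(Y)\simeq\Sigma^m(\Omega Y)^{\wedge(m+1)}$, the space $F_m(K)$ is $(3m+1)$-connected and the map $F_m(T)\to F_m(K)$ is $(6m-2)$-connected. Consequently:

$(*)$ If $(Z,Z')$ is a CW pair over $T\times T$ with $\dim Z\le6m-2$, then a lift to $E_m(K)$ that lies in $E_m(T)$ over $Z'$ deforms rel $Z'$ into $E_m(T)$.

Choose a graded section of $E_m(T)$ over $T\vee T$. Since $\mathrm{TC}(K)\le m$ [Fa], there is a section $\sigma$ of $E_m(K)$ over $K\times K$. As $\dim(T\vee T)=3m-3$, we may assume that $\sigma$ extends the chosen graded section. As $\dim(T\times T)=6m-6$, we may assume by $(*)$ that $\sigma$ maps $T\times T$ into $E_m(T)$. Put $s=\sigma|_{T\times T}$.

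Let $\kappa$ be a graded section of $E_m(T)$ over $w\times1:S^a\times A\to T\times T$ that equals $s$ on $*\times A$. We claim that
$$(w\times1)^*s\simeq\kappa\quad\text{rel } *\times A.\tag{2}$$
In $E_m(K)$, both sections extend over $\chi\times1:D^{a+1}\times A\to K\times K$. The first extends by $\sigma$. The second extends by Lemma 2(a), because the filtration $*\subset S^a\subset D^{a+1}$ gives $D^{a+1}\times A$ length $m$. The two extensions agree on the deformation retract $*\times A$, so they are homotopic rel $*\times A$. Restrict this homotopy to $S^a\times A\times I$, which has dimension at most $6m-4$. Applying $(*)$ proves (2).

Now regard $s$ as a section of $E_m(X)$. The complex $(X_0\times S^7)\cup(S^7\times X_0)$ has length $m$ and meets $T\times T$ in $T\vee T$. Extend $s$ over it by a graded section. This defines $s$ on $X_0\times X_0$ and gives (i).

By (2), and because $s$ is graded over $S^7\times A$, the pullback of $s$ to $V\times A$ is homotopic rel $*\times A$ to a graded section. Pulling back along $\omega\times1$, the same holds over $S^n\times A$.

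Choose a graded section $\kappa'$ over $C\times A$ that equals $s$ on $*\times A$. Since $S^n\times A$ has length $m-1$, Lemma 2(b) gives a homotopy from $\kappa'$ to $s$ over $S^n\times A$, rel $*\times A$. Extend this homotopy over $C\times A$. Its end extends $s$ over $C\times A$, hence over $X\times A$, and satisfies (ii). The argument for $A\times X$ is symmetric. ∎

### 3.2 Extension over $C$

Call a based space $\Gamma$ *$\gamma$-trivial* if $\xi\circ\gamma=0$ for all $\xi\in\pi_n(\Gamma)$. Since $\Sigma^6\gamma\simeq*$, every sixfold loop space is $\gamma$-trivial. Since $\gamma$ is a suspension, $\xi\mapsto\xi\circ\gamma$ is always a homomorphism.

For a fibration over $Z$ with a given section, let $\Gamma(Z,Z')$ be the space of sections that agree with the given one on $Z'$. It is based at the given section.

**Lemma 4.** *For any fibration with a section over $C$, $X_0$ or $X$, the respective space $\Gamma(C,*)$, $\Gamma(X_0,A)$ or $\Gamma(X,A)$ is $\gamma$-trivial.*

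*Proof.* Let $F$ be the fibre. If $D$ is contractible, a trivialization over $D$ gives $\Gamma(D,\partial D)\simeq\operatorname{Map}_*(D/\partial D,F)$. Hence
$$\Gamma(C,*)\simeq\operatorname{Map}_*(C,F),\qquad \Gamma(X_0,A)\simeq(\Omega^{3m-3}F)^m\times\Omega^7F,\qquad \Gamma(X,X_0)\simeq\operatorname{Map}_*(\Sigma W,F).$$
These are sixfold loop spaces. It remains to treat $\Gamma(X,A)$.

Pull the fibration back to $C$. Since $i$ is a suspension, the restriction fibration $\Gamma(C,*)\to\Gamma(S^n,*)$ is identified with
$$i^*:\operatorname{Map}_*(C,F)\to\operatorname{Map}_*(S^n,F).$$
The map $1_C\wedge i$ has a retraction, because $C$ is a sixfold suspension and $\Sigma^6i$ has one. So every based map $C\to\Gamma(S^n,*)$ lifts to $\Gamma(C,*)$. The fibration $\Gamma(X,A)\to\Gamma(X_0,A)$ is a pullback of this one. Hence every based map $C\to\Gamma(X_0,A)$ lifts to $\Gamma(X,A)$.

Let $\xi\in\pi_n\Gamma(X,A)$. Its image in $\Gamma(X_0,A)$ extends over $C$. Lift that extension to $\eta:C\to\Gamma(X,A)$. Then $\xi-\eta i$ comes from the fibre $\Gamma(X,X_0)$, which is $\gamma$-trivial. Thus $\xi\gamma=(\xi-\eta i)\gamma+\eta i\gamma=0$. ∎

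**Lemma 5.** *Let $(Z,Z')$ be a finite CW pair and $\rho$ a section of a fibration over $C\times Z$. Suppose that $\Gamma(Z,Z')$, formed over $*\times Z$ using $\rho$, is $\gamma$-trivial. Let $s$ be a section over $(S^n\times Z)\cup(C\times Z')$ that is homotopic to $\rho$ over $(*\times Z)\cup(C\times Z')$. Then $s$ extends over $C\times Z$.*

*Proof.* We may assume $s=\rho$ on $(*\times Z)\cup(C\times Z')$. Let $\operatorname{pr}:\mathcal S\to C$ be the Serre fibration whose fibre over $c$ consists of the sections over $\{c\}\times Z$ that equal $\rho$ on $\{c\}\times Z'$. Then $\rho$ is a section of $\operatorname{pr}$, and $s$ is a section over $S^n$ with the same base point.

The class $s-\rho i\in\pi_n(\mathcal S)$ comes from the fibre $\Gamma(Z,Z')$. Therefore $s\gamma=(s-\rho i)\gamma+\rho i\gamma=0$, and $s$ extends to a map $\tilde s:C\to\mathcal S$.

The maps $\operatorname{pr}\circ\tilde s$ and $1_C$ agree on $S^n$, so they differ by an element of $[\Sigma W,C]$. Correct $\tilde s$ on the cone by the image of this element under $\rho$. Then $\operatorname{pr}\circ\tilde s\simeq1_C$ rel $S^n$. Lifting this homotopy rel $S^n$ gives a section that extends $s$. ∎

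**Proposition 6.** $\mathrm{TC}(X)\le m$.

*Proof.* Start with $s$ from Lemma 3. We apply Lemma 5 three times, the first two with the factors interchanged. Each time Lemma 4 supplies the $\gamma$-triviality.

*Step 1: extension over $X_0\times X$.* Choose a graded section $\rho_1$ over $X_0\times C$, which has length $m$, equal to $s$ on $X_0\times*$. By Lemmas 3(ii) and 2(b), $s\simeq\rho_1$ over $(X_0\times*)\cup(A\times C)$. Lemma 5 for the pair $(X_0,A)$ extends $s$ from $(X_0\times S^n)\cup(A\times C)$ to $X_0\times C$. This extends $s$ over $X_0\times X$.

*Step 2: a reference section over $C\times X$.* Choose a graded section $\rho$ over $C\times X_0$ equal to $s$ on $*\times X_0$, and put $\rho=s$ on $*\times X$. It pulls back to a section over $(C\times S^n)\cup(*\times C)$. This pullback is graded on $C\times*$. On $*\times C$ it is homotopic rel the base point to a graded section, by Lemma 3(ii). So over $C\vee C$ it is homotopic to the restriction of a graded section over $C\times C$. Lemma 5 for the pair $(C,*)$ extends it over $C\times C$. This extends $\rho$ over $C\times X$.

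*Step 3: extension over $X\times X$.* The section $s$ is now defined over $(S^n\times X)\cup(C\times A)$. It equals $\rho$ on $*\times X$. Over $C\times A$ it is homotopic to $\rho$ rel $*\times A$, by Lemmas 3(ii) and 2(b). Lemma 5 for the pair $(X,A)$ extends $s$ over $C\times X$, and hence over $X\times X$. ∎

## 4. The lower bound $\operatorname{cat}(X\times X/\Delta)\ge m+1$

### 4.1 A fat wedge

Regard $S^3$ and $S^7$ as the unit quaternions and octonions, based at 1. Put
$$G=K\times S^7,\qquad P=(K\times*)\cup(T\times S^7),\qquad R=K\vee S^7 .$$
Then $X_0\subset R\subset P$. The space $P$ is the fat wedge of the $m+1$ factors of $G$. It is simply connected, and $(G,P)$ is $(3m+6)$-connected.

Multiply in $G$ coordinatewise, and let $\iota(x)=\bar x$ be coordinatewise conjugation. Then $x\bar x=1$ and $\iota(xy)=\bar y\bar x$, and $\iota$ preserves $P$ and $T$. Below, $S^3\subset G$ denotes the first factor. Since $K\cdot S^3=K$ and $S^3\times S^7\subset P$, we have
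$$R\cdot S^3\subset P.\tag{3}$$

Let $\varepsilon:(D^7,S^6)\to(S^7,*)$ be the characteristic map. The product $\chi\times\varepsilon$ defines a class in $\pi_{n+2}(G,P)$. Put
$$\theta=\partial(\chi\times\varepsilon)\in\pi_{n+1}(P).$$

**Lemma 7.** *(a) $\iota_*\theta=\theta$.*

*(b) The Whitehead product $[\theta,u]:S^{n+3}\to P$ induces an injection $[\Sigma^3W,S^{n+3}]\to[\Sigma^3W,P]$.*

*Proof.* (a) Conjugation has degree $-1$ on $S^3$ and on $S^7$. Thus $\iota_*\chi_0=(-1)^m\chi_0$, $\iota_*u=-u$ and $\iota_*\varepsilon=-\varepsilon$. For either parity of $m$ we get $\iota_*\chi=-\chi$. So $\iota\circ(\chi\times\varepsilon)$ is homotopic to $\chi\times\varepsilon$ precomposed with a product of two reflections, which has degree $+1$.

(b) Let $\mathcal PG$ be the based path space and $\Phi\subset\mathcal PG$ the subspace of paths ending in $P$. Then $\Phi$ is the homotopy fibre of $P\to G$. The pair $(\mathcal PG,\Phi)$ is the product of the pairs $(\mathcal PS,\Omega S)$, where $S$ runs through the factors of $G$. This has two consequences.

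- $\Phi$ is equivalent to the join of the spaces $\Omega S$ [Po]. By the James splitting it is a wedge of spheres.
- $H_*(\mathcal PG,\Phi)$ is a free module on one generator $\mu$ over $H_*(\Omega G)=\mathbb Z[t_1,\dots,t_{m+1}]$, where $t_1$ corresponds to $u$.

The corresponding module for $(K,T)$ is likewise free on one generator.

Let $h:\pi_*(G,P)\cong\pi_*(\mathcal PG,\Phi)\to H_*(\mathcal PG,\Phi)$ be the Hurewicz map, and define $h$ in the same way for other pairs. Then
$$h([x,u])=\pm t_1\,h(x).\tag{4}$$
By naturality it suffices to check this for the class $x$ of the disc in $(D^j\vee S^3,S^{j-1}\vee S^3)$. There the module is free over $\mathbb Z[t_1]$ on $h(x)$. By the Hilton–Milnor theorem [Ne, §4.3], the homotopy fibre is $S^{j-1}\vee S^{j+1}\vee S^{j+3}\vee\cdots$, and its spheres map by the iterated Whitehead products with $u$. So both sides of (4) generate the same infinite cyclic group.

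Now $h(\chi_0)$ generates the module for $(K,T)$, and $h(\chi\times\varepsilon)=\pm h(\chi)\times h(\varepsilon)$. By (4),
$$h([\chi\times\varepsilon,u])=\pm t_1\mu\quad(m\text{ odd}),\qquad h([\chi\times\varepsilon,u])=\pm t_1^2\mu\quad(m\text{ even}).$$
Taking boundaries, $[\theta,u]$ lifts to a map $S^{n+3}\to\Phi$ whose Hurewicz class belongs to a basis of $H_{n+3}(\Phi)$. Since $\Phi$ is a wedge of spheres, this lift has a left homotopy inverse.

Finally, $P$ contains the wedge of the factors of $G$, so $\Omega P\to\Omega G$ has a homotopy section. Hence $[\Sigma^3W,\Phi]\to[\Sigma^3W,P]$ is injective. ∎

### 4.2 Difference classes

Write $\pi(Y,Y')$ for the set of homotopy classes of maps $(\operatorname{cone}(W),W)\to(Y,Y')$. Since $W=\Sigma^6W_0$, the sets $[\Sigma W,Y]$ and $\pi(Y,Y')$ are absolute and relative groups $\pi_7$ of the mapping spaces $\operatorname{Map}_*(W_0,-)$. So they are abelian and obey the usual rules for homotopy groups. In particular, two maps $g,g'$ from a mapping cone on $W$ to $Y$ that agree on the base of the mapping cone have a difference class $\delta(g,g')\in[\Sigma W,Y]$.

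Using the generalized Whitehead product [Ar], which here takes values in $[\Sigma^3W,P]$, define
$$N=\{\delta\in[\Sigma W,P] : [\delta,u]=0\}.$$
This is a subgroup, since $W$ is a suspension. A class $\delta$ lies in $N$ if and only if $\delta\vee u$ extends over $\Sigma W\times S^3$. The same criterion holds with $\iota u$ in place of $u$, since the two maps differ by a homeomorphism of $S^3$. Hence $\iota_*N=N$.

By naturality, $[\theta\circ\Sigma\gamma,u]=\pm[\theta,u]\circ\Sigma^3\gamma$. Lemmas 1 and 7(b) therefore give
$$2\,(\theta\circ\Sigma\gamma)\notin N.\tag{5}$$

Put $X'=V\cup_{\omega\gamma}\operatorname{cone}(W)$. Then $X=X_0\cup_VX'$, and we let $\varphi:X'\to X$ be the natural map.

**Lemma 8.** *The inclusion $X_0\subset P$ has two extensions $j_0:X\to R$ and $j_1:X\to T\times S^7$ such that $\delta(j_0,j_1)=\pm\theta\circ\Sigma\gamma$ in $[\Sigma W,P]$.*

*Proof.* Put $Y=(D^{a+1}\times*)\cup(S^a\times S^7)$. Then $D^{a+1}\times S^7$ is obtained from $Y$ by attaching one $(n+2)$-cell along a class $\theta_0$. The map $\chi\times1$ sends $Y$ into $P$ and $\theta_0$ to $\theta$.

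Let $g_1:S^a\times S^7\to Y$ be the inclusion. Let $g_0:S^a\times S^7\to Y$ be the restriction of a strong deformation retraction of $D^{a+1}\times S^7$ onto $D^{a+1}\vee S^7$. These maps agree on $V$. Their difference in $\pi_{n+1}(Y)$ vanishes in $D^{a+1}\times S^7$, so it is a multiple of $\theta_0$. It has degree $\pm1$ on the $(n+1)$-cell of $Y$, so it equals $\pm\theta_0$.

Let $q:X'\to S^a\times S^7$ be the identity on $V$ and the cone on $\gamma$ on $\operatorname{cone}(W)$. For $r=0,1$, define $j_r$ to be the inclusion on $X_0$ and $(\chi\times1)g_rq$ on $X'$. These maps have the stated images and difference. ∎

Replacing $\theta$ by $-\theta$ if necessary, we assume $\delta(j_0,j_1)=\theta\circ\Sigma\gamma$.

### 4.3 The obstruction

**Proposition 9.** $\operatorname{cat}(X\times X/\Delta)\ge m+1$.

*Proof.* Define $d:X\times X\to G$ by $d(x,y)=j_1(x)\,\overline{j_1(y)}$. It sends $\Delta$ to the base point, so it factors through $X\times X/\Delta$.

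Suppose this quotient has category at most $m$. By Whitehead's characterization of category [CLOT, Ch. 1], its $(m+1)$-fold diagonal deforms into its fat wedge. Compose with the product of the $m+1$ coordinates of $d$. This gives a map
$$\ell:X\times X\to P$$
that is homotopic to $d$ in $G$ and constant on $\Delta$.

Consider the subcomplex
$$B=(X_0\times S^3)\cup(S^3\times X_0)\cup(T\times S^7)\cup(S^7\times T)\subset X\times X.$$
It has dimension $3m+4$, and $d(B)\subset P$. Since $(G,P)$ is $(3m+6)$-connected, $\ell|_B$ and $d|_B$ are homotopic in $P$. After a homotopy we may therefore assume that
$$\ell=d\text{ on }B,\qquad \ell|_\Delta\text{ is nullhomotopic in }P.$$

Put $\ell_1(x)=\ell(x,*)$ and $\ell_2(x)=\iota\ell(*,x)$. Both restrict to the inclusion on $X_0$. For $r=1,2$ put $\delta_r=\delta(\ell_r,j_1)\in[\Sigma W,P]$.

**Claim 1.** $\delta_1\equiv\delta_2\equiv\theta\circ\Sigma\gamma\pmod N$.

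Consider the three maps $X\times S^3\to P$ sending $(x,y)$ to
$$\ell(x,y),\qquad \iota\ell(y,x),\qquad j_0(x)\,\bar y .$$
The third lands in $P$ by (3). On $X_0\times S^3$ all three equal $x\bar y$. So their adjoints $X\to\operatorname{Map}(S^3,P)$, based at $\iota u$, agree on $X_0$.

The difference class of the $r$-th adjoint and the third is represented by a map $\Sigma W\times S^3\to P$ extending $\delta(\ell_r,j_0)\vee\iota u$. Hence $\delta(\ell_r,j_0)\in N$. Since $\delta_r=\delta(\ell_r,j_0)+\delta(j_0,j_1)$, the claim follows.

**Claim 2.** $\delta_1+\iota_*\delta_2=0$.

Put
$$Q_0=(S^a\times S^7)\cup(S^7\times S^a)\subset V\times V,\qquad Q=Q_0\cup(X'\vee X')\subset X'\times X'.$$
Let $e\in\pi(X',V)$ be the class of the cone. Let $e_1,e_2\in\pi(Q,Q_0)$ be its images under the two axis inclusions $\mathrm{in}_1,\mathrm{in}_2$. We first deform the diagonal of $X'$ into $Q$.

Let $\nu:V\to V\vee V\subset Q_0$ pinch each sphere. Expand $\nu\omega$ by bilinearity of the Whitehead product. The two cross terms vanish in $Q_0$, so $\nu\omega=\mathrm{in}_1\omega+\mathrm{in}_2\omega$ there. As $\gamma$ is a suspension, $\nu\omega\gamma=\partial(e_1+e_2)$. Thus $\nu$ extends to a map $\Delta':X'\to Q$ with $\Delta'_*e=e_1+e_2$.

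The diagonal of $X'$ deforms, through maps $(X',V)\to(X'\times X',V\times V)$, to a map $\Delta''$ equal to $\nu$ on $V$. Both $\Delta'$ and $\Delta''$ send $e$ to $(e,e)$ in $\pi(X'\times X',V\times V)=\pi(X',V)^2$. So $\delta(\Delta'',\Delta')$ comes from $[\Sigma W,V\times V]$, and hence from $[\Sigma W,V\vee V]$. Alter $\Delta'$ on the cone by such a class. This preserves $\Delta'_*e=e_1+e_2$ and makes $\Delta'$ homotopic to the diagonal in $X'\times X'$.

Let $\ell'$ and $d'$ be the restrictions of $\ell\circ(\varphi\times\varphi)$ and $d\circ(\varphi\times\varphi)$ to $Q$. Then $d'(Q)\subset T\times S^7\subset P$. Also $\ell'=d'$ on $Q_0$, because $Q_0$ maps into $B$. The rule $z\mapsto\delta(\ell'z,d'z)$ is a homomorphism $\pi(Q,Q_0)\to[\Sigma W,P]$. It sends $e_1$ to $\delta_1$ and $e_2$ to $\iota_*\delta_2$. Therefore
$$\delta(\ell'\Delta',d'\Delta')=\delta_1+\iota_*\delta_2.\tag{6}$$

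Both maps on the left are nullhomotopic in $P$. For $\ell'\Delta'$ this holds because $\ell|_\Delta$ is nullhomotopic. The map $d'\Delta':X'\to T\times S^7$ is nullhomotopic in $K\times S^7$, because $d|_\Delta$ is constant. Its second coordinate is therefore nullhomotopic, so it deforms within $T\times S^7$ into $T\times*$. The resulting map is nullhomotopic in $K\times*\subset P$.

By the Puppe sequence, the difference of two nullhomotopic maps $X'\to P$ that agree on $V$ lies in the image of
$$\Sigma(\omega\gamma)^*:[\Sigma V,P]\to[\Sigma W,P].$$
This image is zero, since the suspension of the Whitehead product $\omega$ is nullhomotopic. With (6), this proves Claim 2.

The two claims, Lemma 7(a), and $\iota_*N=N$ now give
$$0=\delta_1+\iota_*\delta_2\equiv2\,(\theta\circ\Sigma\gamma)\pmod N.$$
This contradicts (5). ∎

## 5. Proofs of the theorems

*Proof of Theorem A.* Both $\mathrm{TC}(X)$ and $\operatorname{cat}(X\times X/\Delta)$ are homotopy invariants of finite complexes. So we may replace $X$ by a homotopy equivalent finite simplicial complex. Propositions 6 and 9 and the inequalities (1) give
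$$m+1\le\operatorname{cat}(X\times X/\Delta)\le\mathrm{TC}^M(X)\le\mathrm{TC}(X)+1\le m+1 .$$
Hence equality holds throughout. ∎

*Proof of Theorem B.* Put $Y=\mathbb{CP}^2\vee(S^5\times S^3)$. Let $\eta:S^5\to\mathbb{CP}^2$ be the Hopf map, let $i_5,i_3$ be the inclusions of the two spheres, and put $f=i_5-\eta\in\pi_5(Y)$. Collapsing $\mathbb{CP}^2$ and projecting to $S^5$ gives a homotopy retraction of $f$. Also $\operatorname{secat}(f)\le\operatorname{cat}(Y)=2$.

In the cofibre $C_f$ the class $i_5$ is identified with $\eta$, so
$$C_f\simeq(\mathbb{CP}^2\vee S^3)\cup_{[\eta,i_3]}e^8 .$$
This is the Lemaire–Sigrist space. It has the rational model $\Lambda(a_2,b_3,x_5)/(a^4,ab,ax)$ with $dx=a^3$, and its rational category is 3 ([LS]; see [Ca2, §2] for this model). Doeraene and El Haouari [DE1] proved that $\operatorname{cat}(C_f)\le\operatorname{relcat}(f)\le\operatorname{secat}(f)+1$. Hence
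$$3\le\operatorname{cat}(C_f)\le\operatorname{relcat}(f)\le\operatorname{secat}(f)+1\le3 .$$
The same inequalities hold for the rationalization of $f$. ∎
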